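\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[noadjust]{cite}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\bmp}{\bm{p}}
\newcommand{\bmr}{\bm{r}}
\newcommand{\bms}{\bm{s}}
\newcommand{\bmt}{\bm{t}}
\newcommand{\bmu}{\bm{u}}
\newcommand{\bmv}{\bm{v}}
\newcommand{\bmx}{\bm{x}}
\newcommand{\bmy}{\bm{y}}
\newcommand{\bmz}{\bm{z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\chk}[1]{\langle #1\rangle}
\DeclareMathOperator{\lcm}{lcm}

\title{Sparse Weights and a Short Proof of the Redundancy Bounds for Substring Edit Correcting Codes}
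\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-substring edit overwrites at most $k$ consecutive symbols with at most $k$ new ones. Ye and Ge recently proved that, for fixed $q$ and $k$, one such edit in a $q$-ary sequence of length $n$ can be corrected with $\log n+8\log\log n+o(\log\log n)$ redundant bits, and with $\log n+O_{q,k}(1)$ bits if the edit changes the length. The second result gives optimal codes for a burst of at most $k$ deletions and for localized deletions. We give a short, self-contained proof of both results by applying one lemma on weighted substring counts to two different weights. The proof also lowers the first bound to $\log n+2\log\log n+O_{q,k}(1)$, and it decodes both codes in $n(\log n)^{O(1)}$ bit operations.
\end{abstract}

\section{Introduction}
Fix integers $q\ge2$ and $k\ge1$. A \emph{$k$-substring edit} turns a $q$-ary sequence $\bmu\bms\bmv$ into $\bmu\bmt\bmv$, where $|\bms|,|\bmt|\le k$. The receiver is not told where this happened or what was replaced. A code of length $n$ that corrects such an edit needs at least $\log n-1$ redundant bits.

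The model is due to Tang \emph{et al.} \cite{Tang}, whose binary codes have redundancy $2\log n+o(\log n)$. Li \emph{et al.} \cite{Li} lowered this to $\log n+16k\log\log n+o(\log\log n)$. Ye and Ge then proved two theorems for every fixed alphabet. The first \cite[Theorem~V.1]{YG} gives redundancy $\log n+8\log\log n+8\log\log\log n+O_{q,k}(1)$ with near-linear decoding time. The second \cite[Theorem~VI.1]{YG} gives redundancy $\log n+O_{q,k}(1)$ for edits with $|\bms|\ne|\bmt|$, with decoding time $O_{q,k}(n^2\log n)$. Their two proofs are long and independent of each other, and we know of no other proof of either theorem.

\subsection{Related Error Models}
\subsubsection{\textbf{Burst and Localized Deletions}}
Deleting at most $t$ symbols from a window of length $k$ is called a $(t,k)$-localized deletion. It includes a burst of at most $t$ consecutive deletions. Levenshtein \cite{Lev67} attained redundancy $\log n+O(1)$ for binary bursts of length at most two. For general parameters, constructions such as \cite{LP,Bitar} carried an unbounded second-order term, which the second theorem of Ye and Ge removes.

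\subsubsection{\textbf{Bursts of Prescribed Length}}
Redundancy $\log n+O_{q,k}(1)$ is known when $|\bms|$ and $|\bmt|$ are fixed in advance \cite{Sun}. It is also known when the error is a burst of exactly $k$ deletions, insertions or substitutions \cite{YSG}. In both models a nonzero change of length has only one possible absolute value, whereas a $k$-substring edit allows all values up to $k$.

\subsubsection{\textbf{Several Substring Edits}}
For $t\ge2$ edits, En Gad \cite{EG1,EG2} obtained the leading term $(2t-1)\log n$ from linear hashes of substring counts. Our checks are also sums over substrings, but they take positions into account and are given by formulas.

\subsection{Our Contributions and Main Ideas}
We prove both theorems of Ye and Ge, each in a slightly stronger form.
\begin{itemize}
\item Theorem~\ref{thm_unequal} corrects a length-changing edit with redundancy $\log n+O_{q,k}(1)$ and near-linear decoding time.
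\item Theorem~\ref{thm_general} corrects an arbitrary edit with redundancy $\log n+2\log\log n+O_{q,k}(1)$ and near-linear decoding time.
\end{itemize}

We compare two sequences that the channel could confuse. They agree outside an interval $[a,b]$, and in its interior one is a shift of the other by some $h$ with $|h|\le k$. Give integer weights to short substrings, and record the total weight and its first moment, in the manner of a Varshamov--Tenengolts (VT) syndrome. If the two sequences have the same records, then
\[
c\,(b-a)=h\mu+\text{a small error},
\]
where $c$ is their difference in weight near $a$, and $\mu$ is the weight in the interior. If there is at most $1/(k+1)$ weight per coordinate, then $|h|\mu\le\frac{k}{k+1}(b-a)$. So either $b-a$ is small, or $c=0$ and $h\mu$ is small.

The first application gives weight one to the neighborhood of each marker, a locally chosen point where periodicity fails. For $h\ne0$ this leaves a bounded number of markers between $a$ and $b$, and one check of constant size finishes the proof. This replaces the separate recovery of the marker sequence and of the segment labels in \cite{YG}.

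The second application gives a weight to each stretch between successive occurrences of a pattern. For $h=0$ we need $c\ne0$. With a single pattern, an edit can move an occurrence and cause two changes that cancel; excluding this takes a case analysis in \cite{Li,YG}. We use five patterns, so that one of them is untouched near $a$ in both sequences. The lemma then gives $b-a=O(\log n)$. The syndrome from the first application, with a smaller modulus, separates the remaining pairs with $h\ne0$, and a Fire-type check separates those with $h=0$. No local code based on graph coloring is needed.

Several ingredients are borrowed. The markers and their properties (Lemma~\ref{lem_marker}) are those of \cite[Section~VI]{YG}, and they are close relatives of Krieger's markers \cite{Krieger} and of string synchronizing sets \cite{KK}. Lemma~\ref{lem_main} extends to general weights a comparison made for sparse binary sequences in \cite[Proposition~VI.1]{YG}; see also \cite[Lemma~4]{Li}. Weighted VT syndromes appear in \cite{GGRW}, pattern density in \cite{BGZ,LP}, and checksums of the stretches between patterns in \cite{Li}. Using several patterns so that one survives the errors is an idea of Brakensiek, Guruswami and Zbarsky \cite{BGZ}. Lemma~\ref{lem_fire} adapts Fire's argument \cite{Fire}. Apart from a Chernoff bound, everything the constructions need is proved below.

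\subsection{Organization}
Section~\ref{sec_pre} contains definitions and two elementary facts. Section~\ref{sec_framework} proves the lemma on weights. Sections~\ref{sec_unequal} and~\ref{sec_general} construct the two codes, and Section~\ref{sec_conclusion} concludes. The running times are verified in the Appendix.

\section{Preliminaries}\label{sec_pre}
Let $\Sigma_q=\{0,\ldots,q-1\}$. Logarithms have base $2$, intervals consist of integers, and the constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $q$ and $k$. We extend $\bmx\in\Sigma_q^n$ by $x_i=0$ for $i\notin[1,n]$, and write $\bmx_J$ for its substring on a finite interval $J\subset\mathbb Z$. The redundancy of $\cC\subseteq\Sigma_q^n$ is $\log(q^n/|\cC|)$. An edit may have $\bms=\bmt$, so error-free transmission is included.

\begin{definition}
Distinct $\bmx,\bmz\in\Sigma_q^n$ are \emph{$h$-confusable} if one $k$-substring edit in each can turn them into the same sequence of length $n-h$. Necessarily $|h|\le k$. A nonempty subset of $\Sigma_q^n$ is a \emph{$k$-substring edit correcting code} if it has no $h$-confusable pair for any $h$. It is an \emph{unequal-length} $k$-substring edit correcting code if it has no such pair with $h\ne0$.
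\end{definition}

Inserting a symbol other than $x_i$ in front of $x_i$ produces $n(q-1)$ distinct sequences of length $n+1$. Hence both kinds of code have redundancy at least $\log n-1$. The same bound holds for codes correcting one deletion, because they also correct one insertion \cite{Lev66}.

For a confusable pair, $a$ and $b$ always denote the first and last coordinates at which $\bmx$ and $\bmz$ differ. We call $L=b-a$ the \emph{span} and $I=[a+2k,b-2k]$ the \emph{core} of the pair. We name the two sequences so that the edit in $\bmx$ starts no later than the edit in $\bmz$. A syndrome \emph{separates} the pair if it takes different values on $\bmx$ and $\bmz$.

\begin{lemma}\label{lem_shift}
If $\bmx$ and $\bmz$ are $h$-confusable, then $x_i=z_{i-h}$ for all $i\in I$.
\end{lemma}
\begin{IEEEproof}
Let $\bmy$ be the common output, and let the two edits be preceded by $p\le p'$ symbols. Then $x_i=y_i$ for $i\le p$ and $x_i=y_{i-h}$ for $i>p+k$. The same holds for $\bmz$ with $p'$ in place of $p$. Thus $a>p$ and $b\le p'+k$. For $i\in I$ we get $i>p+k$ and $i-h\le p'$, so $x_i=y_{i-h}=z_{i-h}$.
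\end{IEEEproof}

For an integer $B\ge2$ and a finite integer sequence $\bms$, define
\[
\chk{\bms}_B=\Bigl(\sum_i s_iB^i\Bigr)\bmod (B^B+1).
\]

\begin{lemma}\label{lem_digits}
\begin{enumerate}[$(i)$]
\item If $e_0,\ldots,e_{t-1}$ are integers, not all zero, with $|e_i|<B$, then $0<|\sum_i e_iB^i|<B^t$.
\item Let $\bms\ne\bms'$ be integer sequences of equal length. If they differ only within $B$ consecutive positions, and by less than $B$ in each position, then $\chk{\bms}_B\ne\chk{\bms'}_B$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
In (i), the sum is nonzero because the first nonzero $e_i$ is not divisible by $B$, and its absolute value is at most $(B-1)\sum_{i<t}B^i<B^t$. In (ii), $\sum_i(s_i-s_i')B^i$ is a power of $B$ times a sum as in (i) with $t=B$, and $B$ is invertible modulo $B^B+1$.
\end{IEEEproof}

\section{A General Framework for Comparing Confusable Sequences}\label{sec_framework}
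Let $R$ be a positive integer, possibly depending on $n$. A \emph{weight of range $R$} is a map $w$ from finite sequences over $\Sigma_q$ to nonnegative integers that vanishes on all-zero sequences and on sequences longer than $R$. An interval $J$ has weight $w(\bmx_J)$ in $\bmx$.

\begin{definition}
A weight is \emph{sparse} if the following hold in every sequence $\bmx$.
\begin{enumerate}
\item[(S1)] The intervals containing any given coordinate have total weight $O(1)$.
\item[(S2)] The subintervals of any given interval $H$ have total weight at most $|H|/(k+1)$.
\end{enumerate}
\end{definition}

Summing over all nonempty finite intervals $J\subset\mathbb Z$, put
\[
N(\bmx)=\sum_J w(\bmx_J),\qquad V(\bmx)=\sum_J (\min J)\,w(\bmx_J).
\]
For a constant integer $K\ge5k$ and an integer $W\ge1$, define
\[
\Loc_{w,W}(\bmx)=\bigl(N(\bmx)\bmod K,\ V(\bmx)\bmod KW\bigr).
\]

Consider an $h$-confusable pair with $L>KR$, so that $|I|=L-4k+1>R$. Cut the coordinates of each sequence into five zones:
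\[
\begin{array}{c|c|c|c|c|c}
 &1&2&3&4&5\\ \hline
\bmx&(-\infty,a)&[a,a+2k)&I&(b-2k,b]&(b,\infty)\\
\bmz&(-\infty,a)&[a,a+2k-h)&I-h&(b-2k-h,b]&(b,\infty)
\end{array}
\]
Zones 1, 3 and 5 carry the same symbols in both sequences, by Lemma~\ref{lem_shift}. Zones 2 and 4 each have between $k$ and $3k$ coordinates. Sort the intervals of positive weight in each sequence into five \emph{groups}. Groups 1, 3 and 5 consist of the intervals contained in the zone of that number. Groups 2 and 4 consist of those that meet the zone of that number. Since $|I|>R$, every interval of positive weight lies in exactly one group.

Let $\mu$ be the total weight of group 3, which is the same in $\bmx$ and $\bmz$. Let $c$ be the weight of group 2 in $\bmx$ minus its weight in $\bmz$, and define $c'$ in the same way for group 4.

\begin{lemma}\label{lem_main}
Let $w$ be a sparse weight of range $R$, and let $K$ be sufficiently large in terms of $k$ and the constant in (S1). If $\bmx$ and $\bmz$ are $h$-confusable, $KR<L\le W$, and $\Loc_{w,W}(\bmx)=\Loc_{w,W}(\bmz)$, then
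\[
c=c'=0\qquad\text{and}\qquad |h|\mu\le KR.
\]
\end{lemma}
\begin{IEEEproof}
No implied constant in this proof depends on $K$. Groups 1 and 5 are identical in the two sequences, and group 3 of $\bmz$ is group 3 of $\bmx$ translated by $-h$. By (S1), groups 2 and 4 have weight $O(1)$. Their intervals start at $a+O(R)$ and $b+O(R)$, respectively. Therefore
\[
N(\bmx)-N(\bmz)=c+c',\qquad V(\bmx)-V(\bmz)=h\mu+ca+c'b+O(R).
\]
The first difference is $O(1)$ and divisible by $K$, so $c'=-c$. The second difference is then $h\mu-cL+O(R)$. By (S2) we have $\mu\le L/(k+1)$, so this difference is $O(W)$. It is divisible by $KW$, so it vanishes too, and
\[
cL=h\mu+O(R).
\]
If $c\ne0$, then $L\le\frac{k}{k+1}L+O(R)$. This gives $L=O(R)$, contradicting $L>KR$. Hence $c=0$ and $|h|\mu=O(R)$.
\end{IEEEproof}

From now on, $K$ is a fixed constant large enough for both of the weights $w_1$ and $w_2$ defined below.

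\section{Codes for an Edit That Changes the Length}\label{sec_unequal}
\subsection{The Marker Weight}
Put $\ell=\lcm(1,\ldots,k)$ and $\rho=kq^{\ell+1}$. A coordinate $i\in\mathbb Z$ is \emph{special} in $\bmx$ if $x_i\ne x_{i-\ell}$, and its \emph{key} is $\bmx_{[i-\ell,i]}$. A \emph{marker} is a special coordinate whose key is lexicographically smaller than the key of every other special coordinate within distance $k$. The \emph{window} of a marker $i$ is $[i-\rho,i+\rho]$.

\begin{lemma}[\textit{cf.} {\cite[Lemma~VI.1]{YG}}]\label{lem_marker}
Distinct markers are more than $k$ apart. Every special coordinate lies in the window of a marker. Whether $i$ is a marker depends only on $\bmx_{[i-\rho,i+\rho]}$.
\end{lemma}
\begin{IEEEproof}
The first and third claims follow from the definition, as $\rho\ge k+\ell$. Suppose that special coordinates $i$ and $i+d$, with $1\le d\le k$, have the same key. Since $d$ divides $\ell$, this gives $x_{i-\ell}=x_{i-\ell+d}=\cdots=x_i$, which is impossible. So from a special coordinate that is not a marker, we can step a distance at most $k$ to a special coordinate with a strictly smaller key. There are $q^{\ell+1}$ keys, so such steps lead to a marker within distance $\rho$.
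\end{IEEEproof}

Let $R_1=2\rho+1$. Set $w_1(\bmu)=1$ if $\bmu$ has length $R_1$ and makes its central coordinate a marker, and $w_1(\bmu)=0$ otherwise. The intervals of positive weight are then the windows. At most $R_1$ of them contain a given coordinate, which is (S1). They have length at least $k+1$ and start at least $k+1$ apart, which gives (S2).

\subsection{The Code Construction}
Let $i_1<i_2<\cdots$ be the markers of $\bmx$. Encode the position of the $j$-th marker and the content of its window in one integer,
\[
r_j(\bmx)=q^{R_1}i_j+\bigl(\bmx_{[i_j-\rho,i_j+\rho]}\text{ read as a base-$q$ number}\bigr),
\]
and let $\bmr(\bmx)$ be the sequence of these integers. For a constant $B>\max\{q,KR_1\}$, define
\[
\sA_W(\bmx)=\bigl(\Loc_{w_1,W}(\bmx),\ \chk{\bmx}_B,\ \chk{\bmr(\bmx)}_B\bigr).
\]
This syndrome takes $O(W)$ values.

\begin{proposition}\label{prop_unequal}
If $B$ is sufficiently large in terms of $q$ and $k$, then for all $n$ and $W$, the syndrome $\sA_W$ separates every $h$-confusable pair with $h\ne0$ and $L\le W$.
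\end{proposition}
\begin{IEEEproof}
Suppose $\sA_W(\bmx)=\sA_W(\bmz)$. Since $\chk{\bmx}_B=\chk{\bmz}_B$, Lemma~\ref{lem_digits}(ii) rules out $L\le KR_1$. Lemma~\ref{lem_main} therefore gives $c=c'=0$ and $\mu=O(1)$. Thus each group has equally many windows in $\bmx$ and in $\bmz$, and groups 2--4 have $O(1)$ windows in total.

The groups occur in order from left to right, so the $j$-th windows of $\bmx$ and $\bmz$ belong to the same group. In groups 1 and 5 we have $r_j(\bmx)=r_j(\bmz)$. In groups 2--4, the two $j$-th markers are both $a+O(1)$, or differ by $h$, or are both $b+O(1)$. There $r_j(\bmx)-r_j(\bmz)=O(1)$. These bounds do not depend on $B$, so for large $B$, Lemma~\ref{lem_digits}(ii) gives $\bmr(\bmx)=\bmr(\bmz)$.

Hence $\bmx$ and $\bmz$ have the same markers and agree on every window. But $x_{a-\ell}=z_{a-\ell}$ and $x_a\ne z_a$, so $a$ is special in at least one of them. By Lemma~\ref{lem_marker}, $a$ lies in a window, a contradiction.
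\end{IEEEproof}

Fix such a $B$, and let $\cC^{\ne}(n;\theta)=\{\bmx\in\Sigma_q^n:\sA_n(\bmx)=\theta\}$.

\begin{theorem}\label{thm_unequal}
For every $n\ge1$, each nonempty $\cC^{\ne}(n;\theta)$ is an unequal-length $k$-substring edit correcting code. For some $\theta$, its redundancy is at most $\log n+O_{q,k}(1)$. The syndrome can be computed in $O_{q,k}(n\log n)$ bit operations, and decoding takes $n(\log n)^{O(1)}$ bit operations.
\end{theorem}
\begin{IEEEproof}
Every span is less than $n$, so Proposition~\ref{prop_unequal} gives the first claim. The $O(n)$ classes partition $\Sigma_q^n$, and the largest has the stated redundancy. The running times are shown in the Appendix.
\end{IEEEproof}

A nonempty set of deletions inside a window of length $k$ is a $k$-substring edit that changes the length. This gives the following consequence.

\begin{corollary}
For fixed $q\ge2$ and $1\le t\le k$, there are $q$-ary codes of redundancy $\log n+O_{q,k}(1)$ that correct a burst of at most $k$ deletions or a $(t,k)$-localized deletion. This is optimal up to an additive constant.
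\end{corollary}

\section{Codes for an Arbitrary Edit}\label{sec_general}
\subsection{The Pattern Weight}
Define the constants
\[
D=2kq,\qquad Q=D^D+1,\qquad m=(k+1)(4Q)^5,\qquad \delta=q^{-(m+6)},
\]
and the five \emph{patterns} $\bmp_j=1\,0^{m+j}\,1$ for $0\le j\le4$. A \emph{$j$-bridge} is a sequence that contains exactly two occurrences of $\bmp_j$, one as a prefix and one as a suffix. We also use this name for an interval $J$ such that $\bmx_J$ is a $j$-bridge. Thus the $j$-bridges in $\bmx$ run from each occurrence of $\bmp_j$ to the next one.

\begin{lemma}\label{lem_bridge}
In any sequence, an interval $G$ with $|G|\le2k$ meets at most two pattern occurrences in total, and at most three $j$-bridges for each $j$. If $G$ meets no occurrence of $\bmp_j$, it meets at most one $j$-bridge.
\end{lemma}
\begin{IEEEproof}
An occurrence joins two successive nonzero symbols. So distinct occurrences, of the same pattern or of different ones, share at most an endpoint. If $G$ met three of them, it would contain the middle one, which is longer than $2k$. Next, if $G$ meets $t+1$ different $j$-bridges, then these are consecutive, and $G$ meets the $t$ occurrences of $\bmp_j$ in which they overlap.
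\end{IEEEproof}

Put $T=(m+6)\lceil16\delta^{-1}\log n\rceil$ and $R_2=2T+2k$. Both are $O(\log n)$. Define
\[
w_2(\bmu)=\begin{cases}(4Q)^j\bigl(1+\chk{\bmu}_D\bigr),&\text{if $\bmu$ is a $j$-bridge with $|\bmu|\le R_2$},\\ 0,&\text{otherwise.}\end{cases}
\]
The prefix of a bridge determines $j$, so $w_2$ is well defined. Since $1\le1+\chk{\bmu}_D\le Q$, every weight is at most $m/(k+1)$. Lemma~\ref{lem_bridge} now gives (S1), with a constant independent of $n$. Bridges have length at least $m$, and distinct bridges start at distinct occurrences, hence at least $m$ apart. This gives (S2).

Call $\bmx\in\Sigma_q^n$ \emph{dense} if it begins with $\bmp_0\bmp_1\cdots\bmp_4$ and every interval of length $T$ in $[1,n]$ contains at least $\log n$ occurrences of each pattern.

\begin{lemma}\label{lem_dense}
For all sufficiently large $n$, there are $\Omega(q^n)$ dense sequences.
\end{lemma}
\begin{IEEEproof}
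Choose $\bmx$ uniformly at random, and cut an interval of length $T$ into blocks of length $m+6$. The number $X$ of blocks that begin with $\bmp_j$ is binomial with mean at least $16\log n$. The Chernoff bound $\Pr[X\le\mathbb EX/2]\le e^{-\mathbb EX/8}$ \cite[Theorem~4.5]{MU} gives $\Pr[X<\log n]\le n^{-2}$. There are at most $n$ intervals and five patterns, and the required prefix has probability at least $\delta^5$. So $\bmx$ is dense with probability at least $\delta^5-5/n$.
\end{IEEEproof}

\subsection{Bounding the Span}
\begin{proposition}\label{prop_span}
For all sufficiently large $n$, there is an integer $W_0=O(\log n)$ such that $\Loc_{w_2,n}$ separates every confusable pair of dense sequences with $L>W_0$.
\end{proposition}
\begin{IEEEproof}
Let $\bmx$ and $\bmz$ be dense and $h$-confusable, with $\Loc_{w_2,n}(\bmx)=\Loc_{w_2,n}(\bmz)$. We show that $L=O(\log n)$. We may assume $L>KR_2$. Then $|I|>R_2$, and Lemma~\ref{lem_main} gives $c=0$ and $|h|\mu\le KR_2$.

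Suppose $h\ne0$. The core contains $\lfloor|I|/T\rfloor$ disjoint intervals of length $T$. In $\bmx$, each of them contains at least $\log n-1$ bridges of positive weight. Therefore
\[
\lfloor|I|/T\rfloor(\log n-1)\le\mu\le KR_2=O(\log n).
\]
It follows that $|I|=O(T)$, and so $L=O(\log n)$.

Suppose $h=0$. We obtain a contradiction by showing $c\ne0$. Zone 2 is $G=[a,a+2k)$ in both sequences. It meets at most two pattern occurrences in $\bmx$ and at most two in $\bmz$. Hence for some $j$, it meets no occurrence of $\bmp_j$ in either sequence.

By density, $\bmx$ has an occurrence of $\bmp_j$ inside $[a+2k,a+2k+T)\subseteq I$. It also has one inside $[a-T,a)$. This follows from density if $a>T$, and otherwise from the common prefix $\bmp_0\cdots\bmp_4$, which ends before $a$. The nearest occurrences on the two sides of $G$ thus bound a $j$-bridge $J\supseteq G$ of $\bmx$ with $|J|\le R_2$ and $J\subseteq(-\infty,a)\cup G\cup I$.

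By Lemma~\ref{lem_shift}, $\bmx_J$ and $\bmz_J$ differ only in $G$. No occurrence of $\bmp_j$ meets $G$, so $J$ is a $j$-bridge of $\bmz$ as well. By Lemma~\ref{lem_bridge}, it is the only $j$-bridge meeting $G$ in either sequence. Since $x_a\ne z_a$, Lemma~\ref{lem_digits}(ii) gives $\chk{\bmx_J}_D\ne\chk{\bmz_J}_D$.

Write $c=\sum_{i=0}^4c_i(4Q)^i$, where $c_i(4Q)^i$ is the contribution of the $i$-bridges. By Lemma~\ref{lem_bridge}, each $c_i$ is a difference of two integers in $[0,3Q]$, so $|c_i|<4Q$. Moreover $c_j=\chk{\bmx_J}_D-\chk{\bmz_J}_D\ne0$. Lemma~\ref{lem_digits}(i) gives $c\ne0$.
\end{IEEEproof}

\subsection{The Code Construction}
Pairs with a short span and $h\ne0$ are covered by Proposition~\ref{prop_unequal}. For $h=0$ we use the following syndrome, which takes $O(W)$ values:
\[
\sF_W(\bmx)=\biggl(\Bigl(\sum_{i\equiv\nu\ (\mathrm{mod}\ 2k)}x_i\bmod 2q\Bigr)_{0\le\nu<2k},\ \ \sum_i i\,x_i\,q^{\,i\bmod k}\bmod q^kW\biggr).
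\]

\begin{lemma}\label{lem_fire}
The syndrome $\sF_W$ separates every $0$-confusable pair with $L\le W$.
\end{lemma}
\begin{IEEEproof}
Suppose $\sF_W(\bmx)=\sF_W(\bmz)$. The differences $e_i=x_i-z_i$ vanish outside two intervals $G$ and $G'$ of length $k$. A residue class modulo $2k$ meets each of these intervals at most once. The sum of the $e_i$ over a class is thus less than $2q$ in absolute value, and so it is zero. The nonzero differences therefore come in pairs $e_i=-e_{i'}$, where $i\in G$, $i'\in G'$, and $i'-i$ is a nonzero multiple of $2k$.

All values $i'-i$ lie in one interval of $2k-1$ integers, so they equal a single number $d$ with $0<|d|\le W$. The last sums in $\sF_W(\bmx)$ and $\sF_W(\bmz)$ then differ by $-d\sum_{i\in G}e_iq^{\,i\bmod k}$. By Lemma~\ref{lem_digits}(i), this is nonzero and less than $q^kW$ in absolute value, a contradiction.
\end{IEEEproof}

With $W_0$ from Proposition~\ref{prop_span}, define
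\[
\cC(n;\theta)=\bigl\{\bmx\in\Sigma_q^n:\ \bmx\text{ is dense and }\bigl(\Loc_{w_2,n}(\bmx),\sA_{W_0}(\bmx),\sF_{W_0}(\bmx)\bigr)=\theta\bigr\}.
\]

\begin{theorem}\label{thm_general}
Fix $q\ge2$ and $k\ge1$, and let $n$ be sufficiently large. Each nonempty $\cC(n;\theta)$ is a $k$-substring edit correcting code that can be decoded in $n(\log n)^{O(1)}$ bit operations. For some $\theta$, its redundancy is at most
\[
\log n+2\log\log n+O_{q,k}(1).
\]
\end{theorem}
\begin{IEEEproof}
An $h$-confusable pair of codewords has $L\le W_0$ by Proposition~\ref{prop_span}. Proposition~\ref{prop_unequal} excludes such a pair if $h\ne0$, and Lemma~\ref{lem_fire} excludes it if $h=0$. The $\Omega(q^n)$ dense sequences fall into $O(nW_0^2)=O(n\log^2n)$ classes, and the largest class has the stated redundancy. The decoder is given in the Appendix.
\end{IEEEproof}

\section{Conclusion}\label{sec_conclusion}
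Both redundancy theorems of Ye and Ge follow from Lemma~\ref{lem_main}, applied once to markers and once to bridges. The argument also reduces the coefficient of $\log\log n$ from $8$ to $2$ and makes the unequal-length decoder near-linear. We made no attempt to economize on constants. The additive terms $O_{q,k}(1)$, and the length from which Theorem~\ref{thm_general} applies, are much larger than in \cite{YG}.

We do not settle the question in \cite{YG} of whether $\log n+O_{q,k}(1)$ bits suffice for arbitrary edits. Our term $2\log\log n$ arises because bridges can have logarithmic length, so that the two final syndromes must handle spans of that order.

\appendix[Running Times]
The syndrome $\sA_n$ is computed in one pass, with $O(1)$ additions of $O(\log n)$-bit integers per coordinate and a final reduction. This takes $O(n\log n)$ bit operations.

The two codes have the same decoder. Let $\bmy$ be received, and put $h=n-|\bmy|$. Edits are reversible, so the transmitted sequence is among the $O(n)$ candidates $\bmx\in\Sigma_q^n$ obtained from $\bmy$ by one edit. It is the only codeword among them. A candidate is specified by the number $p$ of symbols before the edit and $O(1)$ further bits. It suffices to test each candidate for membership in $(\log n)^{O(1)}$ operations, after near-linear preprocessing.

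Let $\lambda=\max\{R_1,R_2\}=O(\log n)$, and let $j_i(\bmx)$ be the number of markers of $\bmx$ in $(-\infty,i]$. Every component of our syndromes is a modular sum of the form
\[
\sum_{i=-\lambda}^{n+\lambda} g\bigl(i,\ j_i(\bmx),\ \bmx_{[i-\lambda,i+\lambda]}\bigr),
\]
where $g$ can be evaluated in $(\log n)^{O(1)}$ operations. The number of intervals that violate the density condition is a sum of the same form, and the prefix condition is checked directly.

For $i\le p-\lambda$, the $i$-th term equals $g(i,j_i(\bmy),\bmy_{[i-\lambda,i+\lambda]})$. For $i>p+k+\lambda$, it equals
\[
g\bigl(i,\ j_{i-h}(\bmy)+d,\ \bmy_{[i-h-\lambda,\,i-h+\lambda]}\bigr),
\]
where $d=O(1)$ is the number of markers of $\bmx$ minus that of $\bmy$. In preprocessing, tabulate the values $j_i(\bmy)$, the prefix sums of the terms of the first kind, and, for each possible $d$, the suffix sums of the terms of the second kind. This takes $n(\log n)^{O(1)}$ operations.

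By Lemma~\ref{lem_marker}, $d$ and the remaining values $j_i(\bmx)$ are determined by the table and the symbols near the edit. Each sum for a candidate then consists of two table entries and $O(\log n)$ terms evaluated directly. The total cost is $n(\log n)^{O(1)}$ bit operations.

\end{document}
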